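\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\def\eps{\epsilon}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\1{\mathbf{1}}
\def\T{\mathcal{T}}
\def\ZB{Z^{\mathrm{B}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}

\begin{document}
\title[The Bethe bound for $q\le 1$]{The Bethe upper bound for the random cluster model with $q\le 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $0<q\le 1$ the partition function of the random cluster model is at most its Bethe approximation, on every finite graph and for all positive edge weights. This is the counterpart of Ruozzi's lower bound for $q\ge1$. For each graph, the bound is approached by its covers of large girth.

The bound follows from a stronger, vertex-by-vertex statement: the probability that a vertex is joined to a wired boundary is at most the corresponding probability on the tree of self-avoiding walks.

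In particular, every graph has at most as many forests, after normalization, as its covers have in the limit of large girth. Borb\'enyi, Csikv\'ari and Luo derived this from the negative correlation conjecture for forests. Our proof is unconditional.
\end{abstract}

\maketitle

\section{The random cluster model and covering graphs}

A theorem of Ruozzi~\cite{Ru12,Ru13} says that when $q\ge1$, passing to a covering graph cannot increase the normalized partition function of the random cluster model. Throughout, $G=(V,E)$ is a finite graph, with parallel edges allowed but no loops, and each edge has a weight $w_e>0$. The \emph{clusters} of a set $A\subseteq E$ are the vertex sets of the components of $(V,A)$, and $k(A)$ is their number. With $w^A=\prod_{e\in A}w_e$, the partition function is
\[
Z_G(q,w)=\sum_{A\subseteq E}q^{k(A)}w^A .
\]
A graph $H$ is a \emph{$k$-cover} of $G$ if there is a $k$-to-one homomorphism $H\to G$ that maps the edges at each vertex bijectively to the edges at its image. A cover inherits the weights of $G$. Every graph has covers of arbitrarily large girth (see~\cite{BCL}).

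\begin{theorem}[Ruozzi~\cite{Ru13}]\label{thm:ruozzi}
If $q\ge1$ and $H$ is a $k$-cover of $G$, then $Z_H(q,w)^{1/k}\le Z_G(q,w)$.
\end{theorem}

For spin systems, the growth rate of the average partition function of a $k$-cover is the \emph{Bethe approximation}~\cite{Vo}. Ruozzi's inequalities therefore show that this approximation is a lower bound for a wide class of ferromagnetic models, as conjectured for attractive binary models by Sudderth, Wainwright and Willsky~\cite{SWW}. Bencs, Borb\'enyi and Csikv\'ari~\cite{BBC} computed the resulting sharp bound for regular graphs and all real $q\ge2$.

When $q<1$ the model discourages cycles, and one expects the inequality to reverse. The FKG inequality is no longer available, however. Its expected substitute is the negative correlation conjecture of Kahn, Pemantle, and Grimmett and Winkler~\cite{Ka,Pe,GW}; see~\cite{CR} for recent partial results.

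Most is known in the limit $q=\eps$, $w\mapsto\eps w$, $\eps\to0$, which gives the forest polynomial $F_G(w)=\sum_{A\text{ acyclic}}w^A$. Borb\'enyi, Csikv\'ari and Luo~\cite{BCL} showed that negative correlation for forests would imply $F_G(1)^2\le F_H(1)$ for every $2$-cover $H$. Every graph would then be dominated by a sequence of covers with girth tending to infinity. Bencs and Csikv\'ari found the large-girth limit for $d$-regular graphs~\cite{BC22}, and conjectured~\cite{BC23} that for $d\ge3$ it bounds every $d$-regular graph on $n$ vertices:
\begin{equation}\label{eq:BC}
F_G(1)^{1/n}\le\frac{(d-1)^{d-1}}{(d^2-2d-1)^{d/2-1}} .
\end{equation}
Wu, Lu and Dong recently proved~\eqref{eq:BC} in~\cite{WLD1}, and gave bounds in terms of the degree sequence in~\cite{WLD2}.

For fixed $0<q<1$ the general bound recorded in~\cite{BBC} is
\begin{equation}\label{eq:rank1}
Z_G(q,w)\le q^{|V|}\prod_{e\in E}(1+w_e/q).
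\end{equation}
On a graph with more edges than vertices this diverges as $q\to0$, while the left side stays bounded. What should replace it?

\begin{question}\label{q:main}
\noindent
\begin{itemize}
\item For $0<q<1$, is the Bethe approximation an upper bound on $Z_G(q,w)$ for every graph $G$?
\item Is every graph dominated by its covers of large girth, both for $0<q<1$ and for forests?
\end{itemize}
\end{question}

We answer both parts affirmatively. The proof works with a logarithmic derivative of the partition function, which we describe first.

\subsection{The path tree}

Let $0<q\le1$ and put $\lam=1-q$. An \emph{external field} is a vector $s\in[0,1]^V$. For $C\subseteq V$ write $s^C=\prod_{v\in C}s_v$, and define
\begin{equation}\label{eq:Z}
Z_G(q,w,s)=\sum_{A\subseteq E}w^A\prod_{C}\bigl(1-\lam s^C\bigr),
\end{equation}
where the product is over the clusters of $A$. Taking $s=\1$ gives $Z_G(q,w)$.

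Since $1-\lam s^C=(1-s^C)+qs^C$, this is the partition function of a random pair $(A,M)$, where $M\subseteq V$ is a set of \emph{marked} vertices. The pair has weight
\[
w^A\prod_{v\in M}(1-s_v)\prod_{v\notin M}s_v\cdot q^{\#\{\text{clusters of $A$ disjoint from $M$}\}} .
\]
Let $\theta_G(v)$ be the probability that the cluster of $v$ meets $M$. If $s$ is $0$ on a set $W$ and $1$ elsewhere, then $\theta_G(v)$ is the probability that $v$ is joined to $W$ in the random cluster model with $W$ wired. Differentiating~\eqref{eq:Z} gives
\begin{equation}\label{eq:deriv}
s_v\frac{\partial}{\partial s_v}\log Z_G(q,w,s)=-\frac{\lam}{q}\bigl(1-\theta_G(v)\bigr).
\end{equation}

The \emph{path tree} $T(G,v)$ has a vertex for each path in $G$ that starts at $v$, and two paths are adjacent if one extends the other by an edge. Its root is the trivial path. Each path takes the field of its last vertex, and each edge of the tree takes the weight of the corresponding edge of $G$.

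\begin{theorem}\label{thm:path}
For every graph $G$, every $0<q\le1$, all positive edge weights, every external field and every vertex $v$,
\[
\theta_G(v)\le\theta_{T(G,v)}(\mathrm{root}).
\]
\end{theorem}

For $q=1$ this is a familiar comparison for percolation. At the other end of the range is the \emph{wired arboreal gas}. Here $A$ has probability proportional to $\beta^{|A|}$ among the edge sets that are acyclic after $W$ is contracted to a point.

\begin{cor}\label{cor:gas}
Let $d\ge3$ and $\beta\ge1/(d-2)$. If $G$ has maximum degree at most $d$ and $v$ is at distance at least $\ell$ from $W$, then in the wired arboreal gas
\[
\Pr[v\text{ is joined to }W]\le\frac{d\,((d-2)\beta-1)}{d(d-2)\beta-1}+o(1),
\]
where the error tends to $0$ as $\ell\to\infty$ and depends only on $d$, $\beta$ and $\ell$.
\end{cor}

The bound is attained in the limit by the wired $d$-regular tree, which was studied in~\cite{Ea,RX}.

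\subsection{The Bethe approximation}

For each edge $e$ define
\begin{equation}\label{eq:f}
f_e(y)=\frac{1-\lam y+w_ey}{1-\lam y+w_e},\qquad y\in[0,1].
\end{equation}
Let $\vec E$ be the set of oriented edges, and write $\vec e\to v$ if $v$ is the head of $\vec e$. The \emph{belief propagation} map $\T_s$ acts on $[0,1]^{\vec E}$ by
\[
(\T_sy)_{\vec e}=s_u\prod_{\vec g\to u,\ g\ne e}f_g(y_{\vec g}),\qquad\text{where $u$ is the tail of $\vec e$}.
\]
This map is continuous and increasing, so $\T_s^k(0)$ increases to its least fixed point $y^*=y^*(s)$. This fixed point describes the universal cover of $G$ with wired boundary. Put
\begin{align*}
Z_v(y,s)&=\prod_{\vec e\to v}(1-\lam y_{\vec e}+w_e)-\lam s_v\prod_{\vec e\to v}(1-\lam y_{\vec e}+w_ey_{\vec e}),\\
Z_e(y)&=(1-\lam y_{\vec e})(1-\lam y_{\vec e\,'})+w_e(1-\lam y_{\vec e}\,y_{\vec e\,'}),
\end{align*}
where $\vec e$ and $\vec e\,'$ are the two orientations of $e$. Both quantities are positive. The Bethe approximation is
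\[
\ZB_G(q,w,s)=\frac{\prod_{v\in V}Z_v(y^*,s)}{\prod_{e\in E}Z_e(y^*)} .
\]
This is the usual Bethe formula for the Potts model with one favored color, continued to real $q$. We omit $s$ when $s=\1$. Integrating Theorem~\ref{thm:path} over the field gives our main result.

\begin{theorem}\label{thm:bethe}
For every graph $G$, every $0<q\le1$, all positive edge weights and every external field,
\[
Z_G(q,w,s)\le\ZB_G(q,w,s).
\]
If $q<1$ and $s_v>0$ for all $v$, then equality holds if and only if $G$ is a forest.
\end{theorem}

No smaller bound holds for all covers of $G$ at once.

\begin{theorem}\label{thm:covers}
Let $0<q\le1$, and let $H_j$ be a $k_j$-cover of $G$ whose girth tends to infinity with $j$. Then
\[
\lim_{j\to\infty}Z_{H_j}(q,w,s)^{1/k_j}=\ZB_G(q,w,s).
\]
\end{theorem}

For regular graphs the bound takes a simple form.

\begin{cor}\label{cor:regular}
Let $d\ge3$ and $0<q\le1$, and give every edge the same weight $w$. Let $y$ be the least solution in $[0,1]$ of $y=f(y)^{d-1}$. Then the supremum of $Z_G(q,w)^{1/|V(G)|}$ over $d$-regular graphs is
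\[
(1-\lam y+w)^{d-1}\Bigl((1-\lam y)^2+w(1-\lam y^2)\Bigr)^{1-d/2}.
\]
\end{cor}

If $(d-2)w\le q$ then $y=1$ and we recover~\eqref{eq:rank1}. Otherwise $y<1$. Letting $q\to0$ settles the forest case of Question~\ref{q:main}.

\begin{cor}\label{cor:forest}
Let $G$ be any graph with positive edge weights, and let $H_j$ be a $k_j$-cover of $G$ whose girth tends to infinity. Then both limits below exist, and
\[
F_G(w)\le\lim_{j\to\infty}F_{H_j}(w)^{1/k_j}=\lim_{\eps\to0}\eps^{-|V|}\ZB_G(\eps,\eps w).
\]
\end{cor}

For regular $G$ and $w=1$, the limit computed in~\cite{BC22} turns this into the inequality~\eqref{eq:BC} of~\cite{WLD1}.

Section~\ref{sec:method} explains the method and its sources. Section~\ref{sec:trees} solves the model on trees, which supplies the candidate optimum for a linear program. In Section~\ref{sec:path} we find a dual solution to that program and prove Theorem~\ref{thm:path}. We integrate in Section~\ref{sec:bethe} and treat covers in Section~\ref{sec:covers}. Section~\ref{sec:ext} lists some problems that remain.

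\section{On the method and related work}\label{sec:method}

We adapt the occupancy method of Davies, Jenssen, Perkins and Roberts~\cite{DJPR}. In that method one writes a logarithmic derivative of the partition function in terms of a \emph{local view}, and lists linear constraints that the local view obeys in every graph. One then finds a dual solution that is tight on the conjectured extremal graph, and integrates. Perarnau and Perkins~\cite{PP} obtained tight bounds for cubic graphs of given girth by enlarging the view and matching it with a small set of constraints. We follow them in bounding a logarithmic derivative and then integrating.

Here the field plays the part of the fugacity, $1-\theta_G(v)$ plays the part of the occupancy fraction, and the extremal graph is a tree. Two changes are needed.

First, our view is not a ball of fixed radius. It consists of a set $S$ grown from $v$, together with one edge leaving $S$. Three of our four constraints are instances of the inequality being proved, for a graph with one edge fewer. The linear program is thus the step of an induction.

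Second, the set $S$ alone does not give a tight program. We enlarge the view by a second set $P$ of vertices pinned to an unfavored color. This supplies one more constraint, which does the work that one would otherwise ask of a correlation inequality.

Several other ingredients have precedents. Benjamini and Schramm~\cite{BS} compared percolation on a graph and on its covers by exploring a cluster. The path tree is due to Godsil~\cite{Go}. Weitz~\cite{We} used a version of it to compute marginals of two-spin systems, and path trees also appear in~\cite{BC23,WLD1}. Recovering a free energy by integrating local marginals against their tree values is the approach of Dembo and Montanari~\cite{DM} to the Ising model. The treatment of long clusters in Section~\ref{sec:covers} is similar to the rank two approximation of~\cite{BBC}.

\section{Trees}\label{sec:trees}

Fix $G$, $q$, $w$ and $s$. Let $H$ be a spanning subgraph of $G$, and let $X,Y\subseteq V$ be disjoint. Define
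\[
Z_H(X,Y)=\sum_{A\subseteq E(H)}w^A\prod_C\omega(C),\qquad
\omega(C)=\begin{cases}
1-\lam s^C&\text{if $C$ meets neither $X$ nor $Y$},\\
1&\text{if $C$ meets $X$ only},\\
s^C&\text{if $C$ meets $Y$ only},\\
0&\text{if $C$ meets both}.
\end{cases}
\]
All terms are nonnegative. For integer $q\ge2$ this would be the Potts partition function with $X$ pinned to the favored color $0$ and $Y$ pinned to another color $1$.

We write $v$ for $\{v\}$ and $S+u$ for $S\cup\{u\}$. Put
\[
R_G(v)=\frac{Z_G(\emptyset,v)}{Z_G(v,\emptyset)}\in[0,s_v].
\]
The full partition function is $Z_G(v,\emptyset)-\lam Z_G(\emptyset,v)$. The pairs $(A,M)$ in which the cluster of $v$ avoids $M$ have total weight $qZ_G(\emptyset,v)$. Hence
\begin{equation}\label{eq:thetaR}
1-\theta_G(v)=\frac{qR_G(v)}{1-\lam R_G(v)},
\end{equation}
and an upper bound on $\theta_G(v)$ is the same as a lower bound on $R_G(v)$.

From~\eqref{eq:f} we have
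\begin{equation}\label{eq:fprops}
1-f_e(y)=\frac{w_e(1-y)}{1-\lam y+w_e},\qquad f_e'(y)=\frac{w_e(q+w_e)}{(1-\lam y+w_e)^2}.
\end{equation}
So $f_e$ is strictly increasing and convex on $[0,1]$, with $f_e(0)>0$ and $f_e(1)=1$. Its Maclaurin series has nonnegative coefficients and converges on $[0,1]$.

\begin{lemma}\label{lem:tree}
Let $T$ be a tree with root $v$. Let $e_i=vu_i$ be the edges at $v$, and let $T_i$ be the component of $T-v$ that contains $u_i$. Then
\[
R_T(v)=s_v\prod_i f_{e_i}\bigl(R_{T_i}(u_i)\bigr).
\]
\end{lemma}

\begin{proof}
Put $a_i=Z_{T_i}(u_i,\emptyset)$ and $b_i=Z_{T_i}(\emptyset,u_i)$. Splitting according to whether $e_i\in A$ gives
\[
Z_T(v,\emptyset)=\prod_i(a_i-\lam b_i+w_{e_i}a_i),\qquad
Z_T(\emptyset,v)=s_v\prod_i(a_i-\lam b_i+w_{e_i}b_i).
\]
Now divide.
\end{proof}

For $U\subseteq V$ and $u\notin U$, let $y_u^U$ be the value of $R$ at the root of $T(G-U,u)$. By Lemma~\ref{lem:tree},
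\begin{equation}\label{eq:rec}
y_u^U=s_u\prod_{g=ux\in E,\ x\notin U}f_g\bigl(y_x^{U+u}\bigr).
\end{equation}
Each $f_g$ is increasing and at most $1$. So downward induction on $|U|$ gives
\begin{equation}\label{eq:mono}
y_u^U\le y_u^{U'}\qquad\text{whenever }U\subseteq U'\text{ and }u\notin U'.
\end{equation}
By~\eqref{eq:thetaR}, Theorem~\ref{thm:path} is the assertion that $R_G(v)\ge y_v^\emptyset$.

\section{Proof of Theorem~\ref{thm:path}}\label{sec:path}

For a spanning subgraph $H$ of $G$ and a set $S\subseteq V$, define
\[
\rho_H(S)=s^S\prod_{\substack{g=xx'\in E(H)\\ x\in S,\ x'\notin S}}f_g\bigl(y_{x'}^S\bigr).
\]
The numbers $y_{x'}^S$ are always computed in $G$. We prove the following statement.

\begin{lemma}\label{lem:main}
For every spanning subgraph $H$ of $G$ and all disjoint sets $S,P\subseteq V$,
\[
Z_H(\emptyset,S\cup P)\ge\rho_H(S)\,Z_H(S,P).
\]
\end{lemma}

Theorem~\ref{thm:path} is the case $H=G$, $S=\{v\}$, $P=\emptyset$, since $\rho_G(\{v\})=y_v^\emptyset$ by~\eqref{eq:rec}.

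We prove the lemma by induction on the number of edges of $H$, for all $S$ and $P$ simultaneously.

Suppose first that no edge of $H$ joins $S$ to a vertex outside $S\cup P$. This includes the case in which $H$ has no edges. If $A$ has nonzero weight in $Z_H(S,P)$, then every cluster of $A$ that meets $S$ lies inside $S$. Its weight in $Z_H(\emptyset,S\cup P)$ is therefore $s^S$ times its weight in $Z_H(S,P)$. All other sets $A$ contribute nonnegatively to $Z_H(\emptyset,S\cup P)$, and $s^S\ge\rho_H(S)$. So the lemma holds in this case.

Otherwise choose an edge $e$ of $H$ from $S$ to a vertex $u\notin S\cup P$. Write
\[
H'=H-e,\qquad w=w_e,\qquad y=y_u^S,\qquad r=f_e(y),\qquad\rho=\rho_{H'}(S),
\]
so that $\rho_H(S)=\rho r$. Our local view consists of the colors of $S$ and $u$ in $H'$, with $P$ pinned to color $1$ throughout. We use five of its weights:
\begin{align*}
z_{0*}&=Z_{H'}(S,P),& z_{00}&=Z_{H'}(S+u,P),& z_{01}&=Z_{H'}(S,P+u),\\
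z_{1*}&=Z_{H'}(\emptyset,S\cup P),& z_{11}&=Z_{H'}(\emptyset,(S\cup P)+u).
\end{align*}
The first index is the color of $S$ and the second is the color of $u$, with $*$ meaning that $u$ is not pinned. Including $e$ in $A$ has the same effect on the cluster weights as pinning $u$ to the color of $S$. Hence
\begin{equation}\label{eq:delcon}
Z_H(S,P)=z_{0*}+wz_{00},\qquad Z_H(\emptyset,S\cup P)=z_{1*}+wz_{11}.
\end{equation}

\begin{claim}\label{cla:constraints}
The following four quantities are nonnegative:
\begin{align*}
\Delta_1&=z_{1*}-\rho z_{0*},& \Delta_2&=z_{11}-\rho yz_{00},\\
\Delta_3&=z_{11}-\rho z_{01},& \Delta_4&=z_{0*}-z_{00}+\lam z_{01}.
\end{align*}
\end{claim}

\begin{proof}
The induction hypothesis for $(H',S,P)$ gives $\Delta_1\ge0$. For $(H',S,P+u)$ it gives $\Delta_3\ge0$, because $\rho_{H'}(S)$ does not depend on $P$.

For $(H',S+u,P)$ the hypothesis gives $z_{11}\ge\rho_{H'}(S+u)z_{00}$. Split the factors of $\rho_{H'}(S+u)$ into two groups.
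\begin{itemize}
\item The factor $s^S$ and the factors from edges with an end in $S$ have product at least $\rho$. This follows from~\eqref{eq:mono} and $f_g\le1$.
\item The factor $s_u$ and the factors from edges at $u$ have product at least $y$. This follows from~\eqref{eq:rec}, $H'\subseteq G$ and $f_g\le1$.
\end{itemize}
Thus $\rho_{H'}(S+u)\ge\rho y$, and $\Delta_2\ge0$.

For $\Delta_4$, fix $A\subseteq E(H')$ and let $C$ be the cluster of $u$. Every other cluster has the same nonnegative weight in $z_{0*}$, $z_{00}$ and $z_{01}$. The weight of $C$ is as follows.
\[
\begin{array}{l|ccc|c}
C\text{ meets}&z_{0*}&z_{00}&z_{01}&\Delta_4\\ \hline
\text{neither $S$ nor $P$}&1-\lam s^C&1&s^C&0\\
S\text{ only}&1&1&0&0\\
P\text{ only}&s^C&0&s^C&(1+\lam)s^C\\
\text{both}&0&0&0&0
\end{array}
\]
The last column is nonnegative.
\end{proof}

After rescaling, it remains to show that the following linear program has value at least $\rho r$:
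\begin{align*}
\min\ &z_{1*}+wz_{11}\quad\text{subject to}\\
&z_{0*}+wz_{00}=1,\\
&\Delta_i\ge0\quad\text{for }i=1,2,3,4.
\end{align*}
Our candidate optimum is the view in a tree, where $S$ and $u$ lie in different components of $H'$:
\[
(z_{00},z_{01},z_{0*},z_{11},z_{1*})\ \propto\ \bigl(1,\ y,\ 1-\lam y,\ \rho y,\ \rho(1-\lam y)\bigr).
\]
It has value $\rho r$ and makes all four inequalities tight. Matching coefficients leads to the dual variables below.

\begin{claim}\label{cla:dual}
Let
\[
\Lam_1=1,\qquad\Lam_2=w-\lam(1-r),\qquad\Lam_3=\lam(1-r),\qquad\Lam_4=\rho(1-r).
\]
Then every $\Lam_i$ is nonnegative, and
\begin{equation}\label{eq:dual}
z_{1*}+wz_{11}-\rho r\,(z_{0*}+wz_{00})=\sum_{i=1}^4\Lam_i\Delta_i .
\end{equation}
\end{claim}

\begin{proof}
By~\eqref{eq:fprops} we have $0\le1-r\le w$. Together with $0\le\lam<1$, this gives nonnegativity.

On the right side of~\eqref{eq:dual}, the coefficient of $z_{1*}$ is $1$ and that of $z_{11}$ is $\Lam_2+\Lam_3=w$. The coefficient of $z_{0*}$ is $-\rho+\Lam_4=-\rho r$, and that of $z_{01}$ is $-\rho\Lam_3+\lam\Lam_4=0$. Finally, the coefficient of $z_{00}$ is
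\[
-\rho y\Lam_2-\Lam_4=-\rho\bigl(wy+(1-r)(1-\lam y)\bigr)=-\rho rw,
\]
because $r(1-\lam y+w)=1-\lam y+wy$.
\end{proof}

By Claims~\ref{cla:constraints} and~\ref{cla:dual}, the left side of~\eqref{eq:dual} is nonnegative. With~\eqref{eq:delcon}, this completes the induction and proves Lemma~\ref{lem:main} and Theorem~\ref{thm:path}. \qed

\medskip

The hypothesis $q\le1$ enters through the sign of $\Lam_3$. The constraint $\Delta_3\ge0$ is the one gained by adding $P$ to the view. Without it, when $\lam>0$, one could take $z_{01}$ so large that $z_{0*}=z_{1*}=0$ is feasible, and the value would drop to $\rho y$.

\begin{proof}[Proof of Corollary~\ref{cor:gas}]
Let $s$ be $0$ on $W$ and $1$ elsewhere. Take $q=\eps$ and give every edge weight $\eps\beta$. The weight of $A$ is then $\beta^{|A|}\eps^{|A|+k_0(A)}$, where $k_0(A)$ counts the clusters disjoint from $W$. The exponent of $\eps$ is at least $|V\setminus W|$, with equality exactly when $A$ is acyclic after contracting $W$. So the model converges to the wired arboreal gas as $\eps\to0$.

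Let $y_0=0$ and $y_{k+1}=f(y_k)^{d-1}$. The path tree has maximum degree at most $d$, and its field is $1$ at all depths less than $\ell$. Theorem~\ref{thm:path} and~\eqref{eq:rec} therefore give
\[
R_G(v)\ge f(y_{\ell-1})^d=y_\ell^{d/(d-1)}.
\]
By~\eqref{eq:fprops}, for each $k\ge1$ we have $y_k=1-\eps\eta_k+o(\eps)$, where
\[
\eta_1=(d-1)\beta,\qquad\eta_{k+1}=\frac{(d-1)\beta\eta_k}{1+\beta+\eta_k}.
\]
Letting $\eps\to0$ in~\eqref{eq:thetaR} shows that $v$ is not joined to $W$ with probability at least $1/(1+\frac{d}{d-1}\eta_\ell)$. The sequence $\eta_k$ decreases to the largest fixed point of its recursion, which is $(d-2)\beta-1$. The corollary follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:bethe}}\label{sec:bethe}

Define the Bethe analogue of $R_G(v)$ by
\[
R^*(v)=s_v\prod_{\vec e\to v}f_e(y^*_{\vec e}).
\]

\begin{lemma}\label{lem:compare}
For every vertex $v$ we have $R_G(v)\ge R^*(v)$, with equality if $G$ is a forest. The inequality is strict if $v$ lies on a cycle and $0<s_u<1$ for all $u$.
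\end{lemma}

\begin{proof}
We show by downward induction on $|U|$ that $y_u^U\ge y^*_{\vec e}$ whenever $\vec e$ has tail $u\notin U$ and head in $U$. By~\eqref{eq:rec} and the induction hypothesis,
\begin{equation}\label{eq:chain}
y_u^U\ge s_u\prod_{\substack{\vec g\to u\\ \text{tail of }\vec g\ \notin U}}f_g(y^*_{\vec g})\ge s_u\prod_{\vec g\to u,\ g\ne e}f_g(y^*_{\vec g})=y^*_{\vec e}.
\end{equation}
Applying this with $U=\{v\}$ gives $y_v^\emptyset\ge R^*(v)$, and Theorem~\ref{thm:path} gives $R_G(v)\ge y_v^\emptyset$.

If $G$ is a forest, then the fixed point equations can be solved inwards from the leaves. They coincide with the recursion of Lemma~\ref{lem:tree}, so $R_G(v)=R^*(v)$.

Finally, suppose that $v=v_0,v_1,\dots,v_{k-1}$ is a cycle and that $0<s_u<1$ for all $u$. Every coordinate of $y^*$ is less than $1$, so every $f_g(y^*_{\vec g})$ is less than $1$. Take $u=v_{k-1}$ and $U=\{v_0,\dots,v_{k-2}\}$, and let $\vec e$ be the edge of the cycle from $v_{k-1}$ to $v_{k-2}$. The other edge of the cycle at $u$ appears in the second product of~\eqref{eq:chain} but not in the first. So $y_u^U>y^*_{\vec e}$. All factors in~\eqref{eq:rec} are positive and each $f_g$ is strictly increasing. The strict inequality therefore passes back along the path $v_{k-1},\dots,v_0$.
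\end{proof}

Now replace the field $s$ by $ts$, for $t\in[0,1]$. Write $R_{G,t}(v)$ and $R^*_t(v)$ for the resulting ratios, and put $\mu(x)=\lam x/(1-\lam x)$.

\begin{lemma}\label{lem:integral}
\[
\log\frac{\ZB_G(q,w,s)}{Z_G(q,w,s)}=\int_0^1\sum_{v\in V}\Bigl(\mu\bigl(R_{G,t}(v)\bigr)-\mu\bigl(R^*_t(v)\bigr)\Bigr)\frac{dt}{t}.
\]
\end{lemma}

\begin{proof}
At $t=0$ we have $y^*=0$, and both partition functions equal $\prod_e(1+w_e)$. By~\eqref{eq:deriv} and~\eqref{eq:thetaR},
\[
t\frac{d}{dt}\log Z_G(q,w,ts)=-\sum_v\mu\bigl(R_{G,t}(v)\bigr).
\]
We need the same formula for $\ZB_G$.

Each coordinate of $\T_{ts}^k(0)$ is a power series in $t$ with nonnegative coefficients, whose sum is at most $1$. These coefficients are nondecreasing in $k$. By monotone convergence, each coordinate of $y^*(ts)$ is also a power series with nonnegative coefficients of sum at most $1$. In particular $y^*(ts)$ is continuous on $[0,1]$ and differentiable on $[0,1)$.

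Next let $\vec e\to v$, and let $\vec e\,'$ be the reverse of $\vec e$. In the quotient $\prod_vZ_v/\prod_eZ_e$, the variable $y_{\vec e}$ occurs only in $Z_v$ and $Z_e$. Hold the other variables at their values in $y^*(ts)$. The fixed point equation for $y_{\vec e\,'}$ then gives, identically in $y_{\vec e}$,
\begin{equation}\label{eq:ZvZe}
Z_v=Z_e\prod_{\vec g\to v,\ g\ne e}(1-\lam y_{\vec g}+w_g).
\end{equation}
So the partial derivative of the quotient in $y_{\vec e}$ vanishes at $y^*(ts)$, and only the explicit dependence on the field contributes. Since
\[
Z_v(y,ts)=\Bigl(1-\lam ts_v\prod_{\vec e\to v}f_e(y_{\vec e})\Bigr)\prod_{\vec e\to v}(1-\lam y_{\vec e}+w_e),
\]
we obtain
\[
t\frac{d}{dt}\log\ZB_G(q,w,ts)=-\sum_v\mu\bigl(R^*_t(v)\bigr)\qquad\text{for }0<t<1.
\]
Subtract the two formulas and integrate.
\end{proof}

The function $\mu$ is nondecreasing, so the integrand in Lemma~\ref{lem:integral} is nonnegative by Lemma~\ref{lem:compare}. It vanishes if $G$ is a forest. If $q<1$, all $s_v$ are positive and $G$ has a cycle, then it is positive for every $t\in(0,1)$. This proves Theorem~\ref{thm:bethe}. \qed

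\section{Covers of large girth}\label{sec:covers}

We first show that the fixed point is unique when the field is present at every vertex.

\begin{lemma}\label{lem:unique}
If $s_v<1$ for all $v$, then $\T_s^\ell(\1)\to y^*$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
The sequence decreases to a fixed point $\bar y\ge y^*$, all of whose coordinates are less than $1$. Suppose that $\bar y\ne y^*$, and put $y(\alpha)=y^*+\alpha(\bar y-y^*)$. Let $\alpha_0>1$ be the largest $\alpha$ for which $y(\alpha)\in[0,1]^{\vec E}$.

A product of nonnegative nondecreasing convex functions is convex. So each coordinate of $\T_s(y(\alpha))-y(\alpha)$ is convex on $[0,\alpha_0]$. It vanishes at $0$ and $1$, and hence is nonnegative at $\alpha_0$. But some coordinate of $y(\alpha_0)$ equals $1$, while every coordinate of $\T_s(y(\alpha_0))$ is at most $\max_vs_v<1$. This is a contradiction.
\end{proof}

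\begin{lemma}\label{lem:local}
Suppose that $s_v\le t<1$ for all $v$. Let $H$ be a cover of $G$ with girth $\gamma>2\ell+1$, where $\ell\ge1$, and let $\tilde v$ be a vertex of $H$ above $v$. Let $L$ be the number of vertices within distance $\ell$ of $\tilde v$, and put $\delta=t^{\gamma-2\ell}$. Then
\[
R_H(\tilde v)\le(1-\delta)^{-L}\Bigl(\delta+s_v\prod_{\vec e\to v}f_e\bigl((\T_s^\ell\1)_{\vec e}\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
The ball of radius $\ell$ about $\tilde v$ induces a tree $B$. The ratio $R_H(\tilde v)$ is the average of $s^{C(\tilde v)}$, where $C(\tilde v)$ is the cluster of $\tilde v$, under the weights
\begin{equation}\label{eq:weights}
w^A\prod_{C\not\ni\tilde v}(1-\lam s^C).
\end{equation}
It suffices to bound this average conditionally on $A_0=A\setminus E(B)$.

Call a cluster $D$ of $A_0$ \emph{long} if it contains at least two vertices of $B$. A path in $A_0$ between two such vertices, together with the path between them in $B$, contains a cycle. So a long cluster has at least $\gamma-2\ell$ vertices, and $s^D\le\delta$. Define a field $s'\le s$ on $B$ as follows. If $u$ lies in the cluster $D$ of $A_0$, put $s'_u=0$ if $D$ is long and $s'_u=s^D$ otherwise.

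Fix $A_1\subseteq E(B)$, and compare the clusters of $A_0\cup A_1$ that meet $B$ with the clusters of $A_1$ in $B$. Those that avoid all long clusters correspond to one another, and their products of $s$ and of $s'$ agree. Each remaining cluster of $A_0\cup A_1$ has $s^C\le\delta$, and there are at most $L$ of them. Each remaining cluster of $A_1$ has $(s')^C=0$.

It follows that, up to a constant depending only on $A_0$, the weight~\eqref{eq:weights} is between $(1-\delta)^L$ and $1$ times the corresponding weight for $(B,s')$. Also $s^{C(\tilde v)}$ exceeds its counterpart for $(B,s')$ by at most $\delta$. So the conditional average is at most $(1-\delta)^{-L}(\delta+R')$, where $R'$ is the ratio at the root of $B$ with field $s'$.

By Lemma~\ref{lem:tree}, $R'$ can only increase if $s'$ is replaced by $s$. For the field $s$, the same lemma and $f_g(1)=1$ give the value $s_v\prod_{\vec e\to v}f_e((\T_s^\ell\1)_{\vec e})$.
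\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
The iterates $\T_s^k(0)$ on a cover are the lifts of those on $G$. Hence $\ZB_{H_j}=(\ZB_G)^{k_j}$, and $R^*_t(\tilde v)=R^*_t(v)$ when $\tilde v$ lies above $v$. By Lemma~\ref{lem:integral} applied to $H_j$,
\[
\log\frac{\ZB_G(q,w,s)}{Z_{H_j}(q,w,s)^{1/k_j}}=\int_0^1\frac1{k_j}\sum_{\tilde v\in V(H_j)}\Bigl(\mu\bigl(R_{H_j,t}(\tilde v)\bigr)-\mu\bigl(R^*_t(\tilde v)\bigr)\Bigr)\frac{dt}{t}.
\]
The integrand lies between $0$ and $|V|/q$, because $R_{H_j,t}(\tilde v)\le t$.

Fix $t<1$ and apply Lemma~\ref{lem:local} to the field $ts$. The number $L$ is bounded in terms of $\ell$ and $G$. Let $j\to\infty$, and then let $\ell\to\infty$ using Lemma~\ref{lem:unique}. Together with Lemma~\ref{lem:compare}, this shows that $R_{H_j,t}(\tilde v)-R^*_t(\tilde v)\to0$ uniformly in $\tilde v$. The theorem follows by dominated convergence.
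\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
On a $d$-regular graph with equal weights and $s=\1$, every coordinate of $y^*$ equals $y$. By~\eqref{eq:ZvZe} we have $Z_v=(1-\lam y+w)^{d-1}Z_e$. So $(\ZB_G)^{1/|V|}$ is the stated expression. Theorem~\ref{thm:bethe} shows that it is an upper bound. Theorem~\ref{thm:covers}, applied to covers of $K_{d+1}$, shows that it is the supremum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forest}]
Let $n=|V|$, and let $c(A)=|A|-n+k(A)$ be the number of edges of $A$ outside a maximal forest of $A$. For $0<\eps\le1$,
\[
\eps^{-n}Z_G(\eps,\eps w)=\sum_{A\subseteq E}w^A\eps^{c(A)}.
\]
Splitting each $A$ into a maximal forest and the remaining edges gives
\[
F_G(w)\le\eps^{-n}Z_G(\eps,\eps w)\le K_\eps F_G(w),\qquad\text{where }K_\eps=\prod_{e\in E}(1+\eps w_e).
\]
Put $b_\eps=\eps^{-n}\ZB_G(\eps,\eps w)$. Theorem~\ref{thm:bethe} gives $F_G(w)\le b_\eps$. The same two inequalities for $H_j$, with Theorem~\ref{thm:covers}, give
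\[
\limsup_{j\to\infty}F_{H_j}(w)^{1/k_j}\le b_\eps\le K_\eps\liminf_{j\to\infty}F_{H_j}(w)^{1/k_j}.
\]
Since $K_\eps\to1$ as $\eps\to0$, both limits exist and are equal.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Larger values of $q$}

The definitions of Section~1.1 make sense for all $q>0$, but Theorem~\ref{thm:path} fails for every $q>2$. Join $v$ to $u$ by two parallel edges of weight $w$, and take $s_v=1$ and $s_u=1-\delta$. To first order in $\delta$,
\[
\theta_G(v)=\frac{\delta}{q}\cdot\frac{2w+w^2}{q+2w+w^2},\qquad\theta_{T(G,v)}(\mathrm{root})=\frac{\delta}{q}\cdot\frac{2w}{q+w}.
\]
The first is larger exactly when $w<q-2$. In the remaining range our dual solution is infeasible, since $\Lam_3$ is negative.

\begin{question}
Does Theorem~\ref{thm:path} hold for all $1<q\le2$?
\end{question}

\subsection{Finite covers and cliques}

We have compared a graph with the limit of its covers. We have not proved the reverse of Theorem~\ref{thm:ruozzi} for an individual cover, and our induction uses the product structure of the tree.

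\begin{question}
For which $q<1$ does $Z_G(q,w)^k\le Z_H(q,w)$ hold for every graph $G$ and every $k$-cover $H$ of $G$? Does the corresponding inequality hold for forests?
\end{question}

There is also the opposite extremal problem. For integer $q\ge2$, Sah, Sawhney, Stoner and Zhao~\cite{SSSZ} proved that $K_{d+1}$ maximizes the normalized partition function among simple $d$-regular graphs. Corollary~\ref{cor:regular} shows that the tree changes sides at $q=1$, and it is natural to ask whether the clique does too.

\begin{question}
Let $0<q<1$ and give every edge the same weight $w$. Does every simple $d$-regular graph $G$ satisfy
\[
Z_G(q,w)^{1/|V(G)|}\ge Z_{K_{d+1}}(q,w)^{1/(d+1)}\,?
\]
\end{question}

\begin{thebibliography}{99}

\bibitem{BBC}
F.~Bencs, M.~Borb\'enyi, and P.~Csikv\'ari.
Random cluster model on regular graphs.
{\em Communications in Mathematical Physics}, 399:203--248, 2023.

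\bibitem{BC22}
F.~Bencs and P.~Csikv\'ari.
Evaluations of Tutte polynomials of regular graphs.
{\em Journal of Combinatorial Theory, Series B}, 157:500--523, 2022.

\bibitem{BC23}
F.~Bencs and P.~Csikv\'ari.
Upper bound for the number of spanning forests of regular graphs.
{\em European Journal of Combinatorics}, 110:103677, 2023.

\bibitem{BS}
I.~Benjamini and O.~Schramm.
Percolation beyond $\mathbb Z^d$, many questions and a few answers.
{\em Electronic Communications in Probability}, 1:71--82, 1996.

\bibitem{BCL}
M.~Borb\'enyi, P.~Csikv\'ari, and H.~Luo.
On the number of forests and connected spanning subgraphs.
{\em Graphs and Combinatorics}, 37:2655--2678, 2021.

\bibitem{CR}
R.~A. \c{C}i\c{c}eksiz and M.~Ravichandran.
Negative correlations for forests and the $q<1$ random cluster model.
arXiv:2610.00549, 2026.

\bibitem{DJPR}
E.~Davies, M.~Jenssen, W.~Perkins, and B.~Roberts.
Independent sets, matchings, and occupancy fractions.
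{\em Journal of the London Mathematical Society}, 96(1):47--66, 2017.

\bibitem{DM}
A.~Dembo and A.~Montanari.
Ising models on locally tree-like graphs.
{\em Annals of Applied Probability}, 20(2):565--592, 2010.

\bibitem{Ea}
P.~Easo.
The wired arboreal gas on regular trees.
{\em Electronic Communications in Probability}, 27, 2022.

\bibitem{Go}
C.~D. Godsil.
Matchings and walks in graphs.
{\em Journal of Graph Theory}, 5(3):285--297, 1981.

\bibitem{GW}
G.~R. Grimmett and S.~N. Winkler.
Negative association in uniform forests and connected graphs.
{\em Random Structures \& Algorithms}, 24(4):444--460, 2004.

\bibitem{Ka}
J.~Kahn.
A normal law for matchings.
{\em Combinatorica}, 20(3):339--391, 2000.

\bibitem{Pe}
R.~Pemantle.
Towards a theory of negative dependence.
{\em Journal of Mathematical Physics}, 41(3):1371--1390, 2000.

\bibitem{PP}
G.~Perarnau and W.~Perkins.
Counting independent sets in cubic graphs of given girth.
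{\em Journal of Combinatorial Theory, Series B}, 133:211--242, 2018.

\bibitem{RX}
G.~Ray and B.~Xiao.
Forests on wired regular trees.
{\em ALEA, Latin American Journal of Probability and Mathematical Statistics}, 19, 2022.

\bibitem{Ru12}
N.~Ruozzi.
The Bethe partition function of log-supermodular graphical models.
In {\em Advances in Neural Information Processing Systems 25}, 2012.

\bibitem{Ru13}
N.~Ruozzi.
Beyond log-supermodularity: lower bounds and the Bethe partition function.
In {\em Proceedings of the 29th Conference on Uncertainty in Artificial Intelligence}, 2013.

\bibitem{SSSZ}
A.~Sah, M.~Sawhney, D.~Stoner, and Y.~Zhao.
A reverse Sidorenko inequality.
{\em Inventiones Mathematicae}, 221:665--711, 2020.

\bibitem{SWW}
E.~B. Sudderth, M.~J. Wainwright, and A.~S. Willsky.
Loop series and Bethe variational bounds in attractive graphical models.
In {\em Advances in Neural Information Processing Systems 20}, 2007.

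\bibitem{Vo}
P.~O. Vontobel.
Counting in graph covers: a combinatorial characterization of the Bethe entropy function.
{\em IEEE Transactions on Information Theory}, 59(9):6018--6048, 2013.

\bibitem{We}
D.~Weitz.
Counting independent sets up to the tree threshold.
In {\em Proceedings of the 38th ACM Symposium on Theory of Computing}, pages 140--149, 2006.

\bibitem{WLD1}
T.~Wu, S.~Lu, and X.~Dong.
A sharp upper bound on the number of spanning forests of regular graphs.
arXiv:2610.05722, 2026.

\bibitem{WLD2}
T.~Wu, S.~Lu, and X.~Dong.
Upper bounds for the number of spanning forests of a graph.
arXiv:2611.18076, 2026.

\end{thebibliography}

\end{document}
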